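\documentclass[reqno]{amsart}
\usepackage{amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sR}{\mathsf R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sr}{\mathsf r}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Existence and decay of global vibrations]{Membranes and bodies with thin and heavy inclusions: existence and decay of global vibrations}
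\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a vibrating system in $\Real^d$ whose density is of order $\eps^{-m}$, $m\ge2$, in the $\eps$-neighbourhood of a closed hypersurface and varies along it. We ask which vibrations of the system clamped along the hypersurface are limits of true eigenfunctions. Every such limit is shown to satisfy an energy inequality involving the return times of a Hamiltonian flow on the inclusion. For $d\ge3$ and a generic density, the answer is that there are no non-zero limits if $m>2$, and that for $m=2$ they occur exactly at the finitely many clamped eigenvalues lying in gaps of the spectrum of the inclusion. At all other clamped eigenvalues, for $m=2$, standing waves decay exponentially on the time scale $\eps^{-1}$ at an explicit rate, although the system is conservative. For a plane membrane with $m=2$ the decay is interrupted by echoes, and non-zero limits exist.
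\end{abstract}

\maketitle

\section{Introduction and Statement of Problem}

A heavy inclusion divides the vibrations of an elastic system into two families. Local vibrations keep their energy near the inclusion, while global vibrations involve the light part of the system. This distinction goes back to S\'anchez-Palencia \cite{SP} and runs through the literature on concentrated masses (see the review \cite{LP}). When the inclusion is very heavy, the frequencies of global vibrations lie among eigenvalues of large index, which become dense in the limit. Such vibrations are usually described by quasimodes or by spectral families \cite{SP,GLP,Perez}. But a quasimode need not be close to any eigenfunction \cite{Arnold}, so two questions remain. Does the system really have global eigenvibrations? If it does not, what becomes of a global standing wave?

Membranes with a density of order $\eps^{-m}$ in the $\eps$-neighbourhood of a closed curve were studied by Golovaty, G\'omez, Lobo and P\'erez \cite{GGLP}. For $m=3$ they proved a necessary condition: a non-zero limit of eigenfunctions at a positive frequency is an eigenfunction of the membrane clamped along the curve. Golovaty \cite{Gol} treated the critical case $m=2$, with a density that is constant along the curve. He found a non-self-adjoint limit operator and obtained asymptotics of eigenvalues from quasimodes, leaving the asymptotics of eigenfunctions unjustified. The same restriction on the density is made in the recent paper \cite{GGP}, whose authors point out that removing it leads to a different limit problem and calls for different techniques. Bands that vary along the curve are known to localize the low-frequency eigenfunctions \cite{GNP}.

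In this paper we address both questions, for densities that depend on all variables and in any dimension. Let $\Omega\subset\Real^d$, $d\ge2$, be a smooth bounded domain, and let a smooth closed connected hypersurface $\Gamma\subset\Omega$ divide it into subdomains $\Omega_\pm$. Near $\Gamma$ we use the coordinates $(s,r)$, where $s\in\Gamma$ and $r$ is the signed distance to $\Gamma$, positive in $\Omega_+$. Set $\omega_\eps=\{|r|<\eps\}$ and
\[
\rho_\eps=\rho\ \text{ in }\Omega\setminus\omega_\eps,\qquad
\rho_\eps=\eps^{-m}q(s,r/\eps)\ \text{ in }\omega_\eps,\qquad m\ge2 .
\]
Here $\rho$ is smooth and positive in $\overline\Omega$, and $q$ belongs to the set $\cQ$ of positive functions in $C^\infty(\Gamma\times[-1,1])$. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\cQ$. Given a smooth $a\ge0$, we consider the problem
\begin{equation}\label{Problem}
-\Delta u_\eps+au_\eps=\lambda^\eps\rho_\eps u_\eps\quad\text{in }\Omega,\qquad u_\eps=0\quad\text{on }\partial\Omega .
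\end{equation}
Let $T_\eps$ be the corresponding self-adjoint operator in $L_2(\rho_\eps,\Omega)$, and let $\|\cdot\|_\eps$ be the norm of this space. The clamped system is described by the operator $A=\rho^{-1}(-\Delta+a)$ in $L_2(\rho,\Omega)$ with the Dirichlet condition on $\partial\Omega\cup\Gamma$.

We call $V\neq0$ a \emph{global eigenvibration at $\lambda_0$} if, along some sequence $\eps\to0$, problem \eqref{Problem} has solutions with $\|u_\eps\|_\eps=1$, $\lambda^\eps\to\lambda_0$ and $u_\eps\to V$ in $L_2(\Omega)$. With this normalization, $\|V\|_\rho^2=\int\rho|V|^2dx$ is the limiting share of the kinetic energy outside the inclusion.

A global vibration excites waves in the inclusion, and the variation of $q$ along $\Gamma$ carries them away. In Sec.~\ref{SecRays} we describe their rays. These start from rest at the points of a set $\Sigma\subset\Gamma$ and cannot come to rest again before a time $\tau(s)\in(0,\infty]$. The power radiated by $V$ is an explicit measure $\ff_V$ on $\Sigma$. In Sec.~\ref{SecLayer}--\ref{SecMain} we prove, for all $d$, $m$ and $q$, that every global eigenvibration satisfies
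\begin{equation}\label{Main}
\|V\|_\rho^2+\frac14\int_\Sigma\tau\,d\ff_V\le1
\end{equation}
(Theorem~\ref{ThmMain}). From this we deduce that \emph{for $d\ge3$, $m>2$ and generic $q$ there are no global eigenvibrations at all} (Theorem~\ref{ThmGeneric}).

Sec.~\ref{SecCritical} deals with the case $m=2$, where the spectrum of the inclusion consists of bands. For generic $q$, \emph{a global eigenvibration at $\lambda_0\in\sigma(A)$ exists if and only if $d=2$ or $\lambda_0$ lies outside the bands}, and only finitely many eigenvalues lie outside them (Theorem~\ref{ThmClass}). For $d\ge3$, a standing wave with frequency in a band decays exponentially on the time scale $\eps^{-1}$ (Theorem~\ref{ThmDecay}). For $d=2$ the same law holds until the first ray returns, and we determine the limit for all times up to finitely many phases (Theorem~\ref{ThmPlane}).

Some cases are not settled here. For $d=2$ and $m>2$ we prove \eqref{Main} but do not decide whether global eigenvibrations exist, and the exact decay law is obtained only for $m=2$. If $q$ does not depend on $s$, as in \cite{Gol}, then $\Sigma$ is empty and \eqref{Main} imposes no restriction.

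Several ideas come from other areas. Apparent damping by a family of undamped oscillators, and the later return of the energy, are known in structural acoustics \cite{PSR,Weaver}. Conditions on returning rays were used by Castella \cite{Castella} and Bony \cite{Bony} for the Helmholtz equation with a source. Canzani and Galkowski \cite{CG} combined defect measures with recurrence to bound averages of eigenfunctions, and the last step in the proof of \eqref{Main} is a form of Kac's lemma \cite{Kac}. The difficulty specific to our problem is that the rays start on the zero section, where the Hamiltonian is singular for $m=2$, and that for $m>2$ the number of transverse modes is unbounded. We overcome it by a monotonicity estimate across all scales of the tangential frequency. Its multipliers are of Morawetz type (cf.\ \cite{PV}), but they act in the Fourier variable. Standard facts on pseudodifferential operators and semiclassical measures are taken from \cite{Hor,Zw}, and measures of Hilbert-space valued sequences are constructed as in \cite{Gerard}.

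\section{Rays in the inclusion}\label{SecRays}

Fix $\lambda_0>0$ and put $\cV=\ker(A-\lambda_0)$. For $V\in\cV$ we write $g_\pm=\partial_rV|_{r=\pm0}$. A prime denotes differentiation in $n=r/\eps$. For $(s,\xi)\in T^*\Gamma$, let $|\xi|_s$ be the Riemannian length and $\xi^\sharp$ the dual vector. We set $H_p=\partial_\xi p\,\partial_s-\partial_sp\,\partial_\xi$ and
\[
L(s)=\int_{-1}^1\sqrt{q(s,n)}\,dn .
\]

\subsection{The Hamiltonian flow}
We define a phase space $\cC$, a vector field $X$ on it, the set $\Sigma$ and the measure $\ff_V$.

\subsubsection*{Case $m=2$}
For $\varkappa\ge0$ consider the Sturm--Liouville problem
\begin{equation}\label{SL}
-y''+\varkappa^2y=\mu q(s,n)y,\qquad y'(\pm1)=\mp\varkappa y(\pm1),\qquad \int_{-1}^1qy^2\,dn=1 .
\end{equation}
Its eigenvalues $\mu_j(s,\varkappa)$, $j\ge0$, are simple and smooth up to $\varkappa=0$, and
\begin{equation}\label{HF}
\partial_\varkappa\mu_j=2\varkappa\int y^2\,dn+y(1)^2+y(-1)^2>0,\qquad
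\partial_s\mu_j=-\mu_j\int\partial_sq\;y^2\,dn .
\end{equation}
Write $\mu_j(s)=\mu_j(s,0)$, and let $\cB=\bigcup_j\mu_j(\Gamma)$ be the union of the \emph{bands}. Since $\mu_j(s)\sim(\pi j/L(s))^2$, the set $\cB$ contains a half-line if $L$ is not constant. We call $\lambda_0$ \emph{regular} if it is not a critical value of any $\mu_j(s)$. At a given point at most one eigenvalue equals $\lambda_0$, so we drop the index and set
\begin{gather*}
\cC=\{(s,\xi)\colon\xi\ne0,\ \mu(s,|\xi|_s)=\lambda_0\},\qquad X=H_p,\quad p=\mu(s,|\xi|_s),\\
\Sigma=\{s\colon\mu(s)=\lambda_0,\ d\mu(s)\neq0\},\\
\ff_V=2\pi|\Psi_V|^2\frac{d\Sigma}{|\nabla\mu|},\qquad \Psi_V=y(1)g_+-y(-1)g_- .
\end{gather*}
In the last formula $y$ is taken at $\varkappa=0$. The same combination of normal derivatives governs the Jordan chains in \cite{Gol}.

\subsubsection*{Case $m>2$}
Let $I(s,\xi)=\int_{-1}^1(\lambda_0q-|\xi|_s^2)^{1/2}dn$, and set
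\begin{gather*}
\cC=\{(s,\xi)\colon0<|\xi|_s^2<\lambda_0\min_nq(s,n)\},\qquad X=-H_I/\partial_{\lambda_0}I,\\
\Sigma=\{s\colon dL(s)\ne0\},\qquad \ff_V=2\sum_\pm\frac{|g_\pm|^2}{\sqrt{\lambda_0q(s,\pm1)}}\,ds .
\end{gather*}
If $q=q(s)$, the orbits of $X$ are those of a particle on $\Gamma$ in the potential $-q$.

\medskip
An \emph{adapted chart} is a small coordinate patch $U$ around a point of $\Sigma$ in which
\[
s_1=\lambda_0\log(\lambda_0/\mu(s))\quad(m=2),\qquad s_1=2\lambda_0\log L(s)\quad(m>2).
\]
In a chart, $|\cdot|$ is the Euclidean length. Let $d\pi_s=y^2dn$ for $m=2$ and $d\pi_s=L^{-1}q^{-1/2}dn$ for $m>2$. The choice of $s_1$ means that
\begin{equation}\label{Force}
\lambda_0\partial_{s_j}q=\delta_{j1}q+q_j,\qquad\text{where }\int q_j\,d\pi_s=0 .
\end{equation}
In both cases the reflection $\xi\mapsto-\xi$ reverses the flow $e^{tX}$, and on $\cC$
\begin{equation}\label{Motion}
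\dot s=\kappa(s,|\xi|_s)\,\xi^\sharp\ \text{ with }\kappa>0,\qquad \dot\xi=ds_1+O(|\xi|)\ \text{ in an adapted chart}.
\end{equation}

\begin{lem}\label{LemRays}
For each $s\in\Sigma$ there is a unique maximal integral curve $\gamma_s\colon(0,\tau(s))\to\cC$ of $X$ with $\gamma_s(+0)=(s,0)$. It is $C^1$ in $(t,s,q)$ for $0\le t<\tau$, and $\tau$ is lower semicontinuous in $(s,q)$. If points $x_i\in\cC$ with $\xi_1>0$ tend to $(s,0)$, then $e^{tX}x_i\to\gamma_s(t)$ locally uniformly on $[0,\tau(s))$.
\end{lem}

\begin{proof}
For $m>2$ the field $X$ is smooth across the zero section, and the claims are standard. For $m=2$ put $\xi=t\zeta$. The equations become
\[
s(t)=s(0)+\int_0^t\partial_\varkappa\mu(s,\tilde t|\zeta|_s)\frac{\zeta^\sharp}{|\zeta|_s}\,d\tilde t,\qquad
\zeta(t)=\frac1t\int_0^t\big(-d\mu(s)+\tilde t\,\Xi(\tilde t,s,\zeta)\big)\,d\tilde t,
\]
where $\Xi$ is smooth for $\zeta\neq0$. On a short interval $[0,t_0]$ and near the constant pair $(s(0),ds_1)$, the right-hand side is a contraction for the norm $\sup|s|+t_0^{1/2}\sup|\zeta|$. By \eqref{Motion}, every curve issuing from $(s(0),0)$ has $\zeta=ds_1+O(t)$. This gives existence, uniqueness and smooth dependence on the data up to time $t_0$. After that time the flow is smooth.

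The trajectories of the $x_i$ are uniformly Lipschitz and satisfy $\dot\xi_1\ge1/2$ on $[0,t_0]$. Hence each of their limits is an integral curve issuing from $(s,0)$, and so it is $\gamma_s$.
\end{proof}

We call $\gamma_s^+=\gamma_s$ the \emph{ray} from $s$ and denote its reflection by $\gamma_s^-$. For $m=2$ put $\Sigma_0=\Sigma$. For $m>2$ put
\[
\Sigma_0=\big\{s\in\Sigma\colon\max L-L(s)<\min q/\sqrt{\max q}\big\}.
\]
This open set is non-empty if $L$ is not constant. The function $I$ is conserved and $I\le\sqrt{\lambda_0}L-|\xi|_s^2/\sqrt{\lambda_0\max q}$. Therefore a ray from $\Sigma_0$ stays away from the boundary $|\xi|_s^2=\lambda_0\min_nq$.

\subsection{Generic densities}
Let $\cQ_0$ be the set of $q$ for which $L$ is not constant and, if $m=2$, $\lambda_0$ is regular. It is open. It is dense by Sard's theorem, since $q$ may be multiplied by constants.

\begin{prop}\label{PropNoReturn}
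If $d\ge3$, then for generic $q$ we have $\tau=\infty$ almost everywhere on $\Sigma_0$.
\end{prop}

\begin{proof}
Let $q\in\cQ_0$, $s\in\Sigma_0$ and $\tau=\tau(s)<\infty$. The ray $(s(t),\xi(t))$ then ends at a point $(s^*,0)$ with $s^*\in\Sigma$; for $m>2$ this is because an equilibrium cannot be reached in finite time. Since $p$ and $I$ are strictly monotone in $|\xi|_s$, we have $s(t)\neq s$ for $0<t<\tau$. Also $s^*\ne s$, for otherwise uniqueness would give $\gamma_s^-(\tau-t)=\gamma_s(t)$ and $\xi(\tau/2)=0$. Hence a short initial arc of the curve $s(t)$ is visited only once.

Fix $t_1<\tau$ close to $\tau$. The points $\gamma^-_{\tilde s}(t)$ with $(\tilde s,t)$ near $(s^*,\tau-t_1)$ form a manifold $\mathcal L$ through $\gamma_s(t_1)$. The level set of the Hamiltonian through this point has dimension $2d-3$. Its tangent space meets that of $\mathcal L$ in a subspace of dimension $d-1$ which contains $X$. (For $m>2$ we use here that $dL(s^*)\neq0$.)

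Replace $q$ by $(1+\alpha f)q$, where $f(s)$ vanishes on the projected ray and is supported near an interior point of the initial arc. For small $\alpha$ this changes neither $\mathcal L$ nor the start of the ray. In both cases $\partial_\alpha X=(0,\lambda_0df)$ along the ray, so that
\[
\partial_\alpha\gamma_s(t_1)=\lambda_0\int(e^{(t_1-t)X})_*(0,\zeta(t))\,dt,\qquad\zeta(t)=df(s(t)).
\]
Here $\zeta(t)$ is an arbitrary field of covectors with small support and $\zeta(\dot s)=0$. These variations form a linear space. It contains the integrands and their derivatives in $t$, that is, the images of $(0,\zeta)$ and $[X,(0,\zeta)]$ at a fixed time. By \eqref{Motion} the base component of the bracket is $-\kappa\zeta^\sharp$. So, together with $X$, the variations span the whole $(2d-3)$-dimensional tangent space of the level set. As $2d-3>d-1$, one of them is not tangent to $\mathcal L$.

Take a defining function of $\mathcal L$ that detects this variation and evaluate it at $\gamma_s(t_1)$. We obtain a $C^1$ function $D(s,q)$ that vanishes for all returning rays with $(s,q,\tau)$ near the given triple. Its derivative in some direction $fq$, $f\in C^\infty(\Gamma)$, is not zero. By the Lindel\"of property, countably many such functions account for all returning rays.

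Now fix $q_0\in\cQ_0$ and a dense sequence $f_i$ in $C^\infty(\Gamma)$. Let $q=(1+\sum\alpha_if_i)q_0$, where the $\alpha_i$ are independent and uniformly distributed in sufficiently short intervals around zero. For $m=2$, identify $\Sigma(q)$ with $\Sigma(q_0)$ by normal projection. Near each returning ray $\partial_{\alpha_i}D\ne0$ for some $i$. By Fubini's theorem, the returning rays have measure zero for almost every $q$. So the required property is dense.

Finally, by Lemma~\ref{LemRays} the set $\{(s,q)\colon s\in\Sigma_0,\ \tau<\infty\}$ is a countable union of closed subsets of $\Gamma\times\cQ_0$. The measure of the $q$-section of a closed set is upper semicontinuous in $q$. Hence the property defines a $G_\delta$ set.
\end{proof}

\begin{prop}\label{PropCoupling}
Let $m=2$ and $d\ge3$. For generic $q$, either $\lambda_0\notin\cB$, or $\ff_V\neq0$ for all non-zero $V\in\cV$.
\end{prop}

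\begin{proof}
The property is open in $\cQ_0$, because the form $\ff_V(\Sigma)$ depends continuously on $q$. To prove density, suppose that $\Sigma\ne\emptyset$ and that $\mathcal N=\{V\colon\Psi_V|_\Sigma=0\}$ contains $V\ne0$. The space $\mathcal N$ is cut out by the values at finitely many points of $\Sigma$. Choose another point of $\Sigma$. By unique continuation, there are points $s$ arbitrarily close to it with $(g_-(s),g_+(s))\neq0$.

Let $y''+\lambda_0qy=0$, $y(-1)=1$, $y'(-1)=0$. The map $q(s,\cdot)\mapsto(y(1),y'(1))$ is a submersion. Indeed, a covector annihilating the range of its differential would give a solution $\tilde y\ne0$ of the same equation with $y\tilde y\equiv0$. So a small change of $q$ near the chosen point achieves $y'(1)=0$ and $y(1)g_+\ne g_-$ at $s$. This lowers $\dim\mathcal N$, and we repeat the argument until $\mathcal N=0$.
\end{proof}

\section{Transport of energy along the inclusion}\label{SecLayer}

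Put $h=\eps^{m/2}$ and $\hbar=h/\eps$. Thus $\hbar=1$ if $m=2$, and $\hbar$ is a positive power of $\eps$ otherwise. A sequence $u_\eps$ is called \emph{admissible} if
\begin{gather*}
(T_\eps-\lambda^\eps)u_\eps=hf_\eps,\qquad\lambda^\eps\to\lambda_0,\qquad\im\lambda^\eps=\beta h,\\
\|u_\eps\|_\eps+\|f_\eps\|_\eps\le C,\qquad\|1_{\omega_\eps}f_\eps\|_\eps\to0,
\end{gather*}
where $\beta\ge0$ is fixed. In Sec.~\ref{SecLayer}--\ref{SecWaves} we work with such a sequence and pass to subsequences freely.

The sequence is bounded in $H^1_0(\Omega)$, so $u_\eps\to V$ in $L_2(\Omega)$. Since $\|u_\eps\|_{L_2(\omega_\eps)}\le Ch$, the trace of $u_\eps$ on $\Gamma$ is $O(h^{1/2})$. Hence $V\in\cV$.

Write $dx=J\,ds\,dr$. Then $J^{1/2}(-\Delta+a)J^{-1/2}=-\partial_r^2+P(r)$, where $P(r)$ is a symmetric elliptic operator on $\Gamma$ and $P(0)$ has principal symbol $|\xi|_s^2$. Set
\[
w(s,n)=h^{-1}(J^{1/2}u_\eps)(s,\eps n),\qquad\lambda=\re\lambda^\eps,\qquad K=\lambda q-h^2P(\eps n).
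\]
We write $v_\pm=v|_{n=\pm1}$. Unmarked norms and products are those of $L_2$ in $(s,n)$, or in $s$ when $n$ is fixed. Let $\tn v^2=\|v\|^2+\|\hbar v'\|^2$. The energy bound and the trace inequality read
\begin{equation}\label{Apriori}
\tn w+\|h\nabla_sw\|\le C\eps^{-1/2},\qquad\hbar^{1/2}\|v_\pm\|\le C\tn v .
\end{equation}
In particular, $\|w_\pm\|\le Ch^{-1/2}$.

Let $\Lambda_\pm$ be the Dirichlet-to-Neumann maps on $r=\pm\eps$ for $-\partial_r^2+P$ in the collars $\eps<\pm r<r_0$, with zero data on $r=\pm r_0$. They are symmetric pseudodifferential operators of order one, uniformly in $\eps$, with principal symbols $(1+O(\eps))|\xi|_s$.

\begin{lem}
There are functions $g_\pm^\eps\to g_\pm$ in $H^1(\Gamma)$ such that, with remainders in $L_2$,
\begin{equation}\label{Layer}
\hbar^2w''+Kw=-i\beta hqw+o(h\eps^{-1/2}),\qquad\hbar w'_\pm\pm h\Lambda_\pm w_\pm=g^\eps_\pm+O(h).
\end{equation}
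\end{lem}

\begin{proof}
The first equation is obtained by rescaling. In each collar, split $J^{1/2}u_\eps$ into three parts. The first is the extension of its trace that defines $\Lambda_\pm$; it tends weakly to zero. The second solves the homogeneous Dirichlet problem with right-hand side $h\rho J^{1/2}f_\eps$ and is $O(h)$ in $H^2$. The third vanishes on $r=\pm\eps$ and has a right-hand side bounded in $H^1$, so it is bounded in $H^3$ near $r=\pm\eps$. We take its derivative in $r$ there as $g_\pm^\eps$.
\end{proof}

Suppose that $\hbar^2v''+Kv=F$ and $\hbar v_\pm'\pm h\Lambda_\pm v_\pm=F_\pm$, and let $Q$ be a self-adjoint operator acting in $s$. Integration by parts gives
\begin{multline}\label{Comm}
\hbar^{-1}\im(Kv,Qv)-h\sum_\pm\im(\Lambda_\pm v_\pm,Qv_\pm)\\
=\hbar^{-1}\im(F,Qv)-\sum_\pm\pm\im(F_\pm,Qv_\pm).
\end{multline}

Let $\Op$ denote a symmetric $h$-quantization on $\Gamma$, and define a measure $\fm$ on $T^*\Gamma$ by $\int c\,d\fm=\lim\eps(q\Op(c)w,w)$. By \eqref{Apriori} no mass escapes to infinity, so
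\begin{equation}\label{Mass}
\|V\|_\rho^2+\fm(T^*\Gamma)=\lim\|u_\eps\|_\eps^2 .
\end{equation}

\begin{lem}\label{LemTransport}
For all $c\in C_0^\infty(\cC)$ we have $\int_\cC(Xc-2\beta c)\,d\fm=0$. If $m=2$, then $\fm$ is carried by $\cC\cup\{\xi=0\}$.
\end{lem}

\begin{proof}
Take a real symbol $c$ with compact support away from $\xi=0$, and use \eqref{Comm} with $v=w$ and $Q=\Op(c)$. Since $\|Qg^\eps_\pm\|=O(h)$, we get
\begin{multline}\label{Liouville}
\eps\big(\Op(H_{|\xi|_s^2-\lambda_0q}\,c)w,w\big)+h\sum_\pm\big(\Op(H_{|\xi|_s}c)w_\pm,w_\pm\big)\\
=2\beta\eps(qw,Qw)+o(1).
\end{multline}
It remains to find the distribution of $|w|^2$ in $n$.

Let $m=2$. The sequence $\eps^{1/2}w$ is bounded in $L_2(\Gamma;H^1(-1,1))$. It has a semiclassical measure with values in the non-negative trace class operators on $H^1(-1,1)$, which can be tested against compact forms such as those in \eqref{Liouville}. By \eqref{Layer}, for $\xi\ne0$ the range of this measure consists of solutions of the boundary value problem in \eqref{SL} with $\varkappa=|\xi|_s$ and $\mu=\lambda_0$. So there the measure equals $(y\otimes y)\,\fm$ and is carried by $\cC$. By \eqref{HF}, the left-hand side of \eqref{Liouville} tends to $\int H_pc\,d\fm$.

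Let $m>2$, $c\in C_0^\infty(\cC)$ and $v=\eps^{1/2}\Op(c)w$. Then $\hbar^2v''+Kv=O(h)$ in $L_2$. For $\mathcal H(n)=\|\hbar v'\|^2+(Kv,v)$ we obtain, with remainders in $L_1(-1,1)$,
\[
\mathcal H'=(K'v,v)+O(\eps),\qquad\mathcal H-2(Kv,v)=\hbar\,\partial_n\re(\hbar v',v)+O(h).
\]
The first relation shows that $\mathcal H$ is uniformly bounded. As $K$ is positive elliptic on $\cC$, it follows that $\sup_n\|v(\cdot,n)\|\le C$. So the boundary terms in \eqref{Liouville} are $O(\hbar)$, and the limit measure $\tilde\fm(ds\,d\xi\,dn)$ of $\eps^{1/2}w$ does not charge $\cC\times\{\pm1\}$. Put $k=(\lambda_0q-|\xi|_s^2)^{1/2}$. In the limit the two relations give $\partial_n(2k^2\tilde\fm)=(k^2)'\tilde\fm$, that is, $\partial_n(k\tilde\fm)=0$. Since $\int qk^{-1}dn=2\partial_{\lambda_0}I$, we have $\tilde\fm=(2k\,\partial_{\lambda_0}I)^{-1}\fm\otimes dn$ over $\cC$. Finally, $\int(2k)^{-1}H_{-k^2}\,dn=-H_I$.
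\end{proof}

\section{Estimates near the zero section}\label{SecEst}

The function $V$ excites tangential frequencies of order $\hbar^{-1}$, whereas $\fm$ sees frequencies of order $h^{-1}$. We now connect these scales.

Let $U$ be an adapted chart and let $\varphi\in C_0^\infty(U)$ be real. We regard $w$ and $g_\pm$ as half-densities in $s$, so that norms in the chart refer to the Lebesgue measure. Put
\[
W=\varphi w,\qquad Y=\sqrt q\,W,\qquad G_\pm=\varphi g^\eps_\pm .
\]
To work on $\Real^{d-1}$, we cut off $P$ and $\Lambda_\pm$ symmetrically outside $U$ and make the other coefficients constant for large $|s|$. Commuting $\varphi$ through \eqref{Layer} and using \eqref{Apriori}, we obtain
\begin{equation}\label{Local}
\hbar^2W''+KW=F=O(h\eps^{-1/2}),\qquad\hbar W'_\pm\pm h\Lambda_\pm W_\pm=G_\pm+O(h^{1/2}).
\end{equation}

We identify a function $b(\eta)$ with the Fourier multiplier $b(\hbar D_s)$. For $R\ge1$ let $\nu_R=(R^2+|\eta|^2)^{-1/2}$. By Peetre's inequality, multiplication by a smooth coefficient is bounded in the norms $\|\nu_R^l\,\cdot\,\|$, $l\in\Real$, uniformly in $R$ and $\hbar$. Since $\nu_R(\hbar\zeta)\le\hbar^{-1}\langle\zeta\rangle^{-1}$, the bounds \eqref{Apriori} give
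\begin{equation}\label{Tang}
\|\nu_Rh^2PW\|+\hbar^{1/2}\|\nu_Rh\Lambda_\pm W_\pm\|\le C\eps^{1/2}.
\end{equation}
Thus \eqref{Local} implies
\begin{equation}\label{Frozen}
\begin{gathered}
\hbar^2W''+\lambda qW=\sr,\qquad\hbar W'_\pm=G_\pm+\sr_\pm,\\
\|\nu_R\sr\|+\hbar^{1/2}\|\nu_R\sr_\pm\|\le C\eps^{1/2}.
\end{gathered}
\end{equation}
Pairing this equation with $\nu_R^2W$, we find
\begin{equation}\label{Energy}
\tn{\nu_RW}\le C\big(\|\nu_RY\|+\eps^{1/2}+R^{-1}\big).
\end{equation}

\begin{lem}\label{LemKey}
Let $\nu=\nu_R$, and let $\chi=1$ or $\chi=R_1\nu_{R_1}$ with $R_1\ge R$. Suppose that $b$ is real, $b(0)=0$ and $|\partial^\alpha b|\le C_\alpha\nu^{|\alpha|}\chi$ for all $\alpha$. Then $|((\partial_1b)Y,Y)|\le C\cE$, where
\[
\cE=\tn{\nu W}^2+\tn{\nu W}+\eps^{1/2}\tn{\chi W}+\hbar\tn{\nu^{1/2}W}^2,
\]
and the last term is omitted if $m=2$. The constant does not depend on $R$, $R_1$ or $\eps$.
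\end{lem}

\begin{proof}
Write $b_j=\partial_jb$, and let $O(\nu,\nu)$ stand for an operator $\nu S\nu$ with $S$ uniformly bounded. For a smooth coefficient $f$, Taylor's formula in the Fourier representation gives
\begin{equation}\label{Taylor}
[b,f]=-i\hbar\sum_jb_j\,\partial_{s_j}f+\hbar^2O(\nu,\nu),\qquad[b_j,f]=\hbar\,O(\nu,\nu).
\end{equation}
Moreover, $b(\hbar\zeta)$ and $\hbar b_j(\hbar\zeta)$ are ordinary symbols of type $(1,0)$, uniformly in all parameters, with weights $\chi$ and $\chi\langle\zeta\rangle^{-1}$ respectively.

Apply \eqref{Comm} to \eqref{Local} with $Q=b$. The commutators with $P$ and $\Lambda_\pm$ contribute at most $C\eps\|hW\|_{H^1_s}\|\chi W\|$ and $Ch\|W_\pm\|\,\|\chi W_\pm\|$. By \eqref{Apriori}, these terms and the contributions of the remainders in \eqref{Local} are $O(\eps^{1/2}\tn{\chi W})$. Since $|b|\le C|\eta|\nu$, we also have $|(G_\pm,bW_\pm)|\le C\hbar\|\nu W_\pm\|\le C\tn{\nu W}$. Hence $\hbar^{-1}([b,q]W,W)=O(\cE)$. By \eqref{Taylor} and \eqref{Force}, this means that
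\[
(b_1Y,Y)+\sum_j(b_jq_jW,W)=O(\cE).
\]
We must show that the real part of each term of the sum is $O(\cE)$.

\emph{Case $m=2$.} Write $W=\phi y+W^\perp$, where $\phi=\int qyW\,dn$ and $y$ is taken at $\varkappa=0$. The reduced resolvent of \eqref{SL} depends smoothly on $s$. So \eqref{Frozen} gives $W^\perp=W_1+W_2$ with $\|W_1\|\le C$ and $\|\nu W_2\|\le C\eps^{1/2}$. As $|b_j|\le C\nu\chi$, the terms containing $W^\perp$ are $O(\|\nu W\|+\eps^{1/2}\|\chi W\|)$. Since $\int q_jy^2dn=0$, the remaining term equals $\int([y,b_j]q_jy\phi,\phi)\,dn$, which is $O(\|\nu W\|^2)$.

\emph{Case $m>2$.} Put $\alpha=\frac12q^{-1/2}\int_{-1}^nq_jq^{-1/2}dn$. Then $2q\alpha'+q'\alpha=q_j$, and $\alpha_\pm=0$ by \eqref{Force}. Let $B=\frac12(b_j\alpha+\alpha b_j)$. We differentiate
\[
\re\big\{(\hbar W',B\hbar W')+(KW,BW)-\hbar(\hbar W',B'W)\big\}
\]
in $n$, use \eqref{Local}, and integrate over $(-1,1)$. This gives
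\begin{multline*}
\re\big\{(K'W,BW)+2(KW,B'W)\big\}=\re\Big\{\hbar(\hbar W',B''W)-([K,B]W,W')\\
-(F,2BW'-B'W)-\hbar\sum_\pm\pm(\hbar W'_\pm,B'W_\pm)\Big\}.
\end{multline*}
By \eqref{Tang} and \eqref{Taylor}, the left-hand side is $\lambda\re(b_jq_jW,W)+O(\cE)$. On the right, the first term is $O(\hbar\tn{\nu^{1/2}W}^2)$. For the second we use
\[
\hbar^{-1}[q,B]=O(\nu,\nu),\qquad\hbar^{-1}h^2\|[P,B]W\|\le C\eps^2\|\chi W\|.
\]
The third term is $O(\eps^{1/2}\tn{\chi W})$ by \eqref{Local}. The fourth is $O(\tn{\nu W}+\eps^{1/2}\tn{\chi W})$ by \eqref{Frozen}.
\end{proof}

\begin{lem}\label{LemBesov}
We have $R\tn{\nu_RW}^2\le C$ for all $R\ge1$ and all small $\eps$. For $m=2$ this also holds in any chart on which no $\mu_j(s)$ equals $\lambda_0$.
\end{lem}

\begin{proof}
Let $N(R)=R\tn{\nu_RW}^2$. By \eqref{Apriori}, $N(R)\le C/(R\eps)$. So $N_*=\sup_{R\ge R_0}N(R)$ is finite, and only $R\le1/\eps$ needs attention. Since $\nu_R\le C\eps+C\sum2^iR\,\nu_{2^iR}^2$, where the sum runs over $R\le2^iR\le1/\eps$, we have
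\begin{equation}\label{Log}
\tn{\nu_R^{1/2}W}^2\le C(1+N_*|\log\eps|),\qquad R\ge R_0 .
\end{equation}
Take $b=\hat\eta_1\arctan(|\eta|/R)$, where $\hat\eta=\eta/|\eta|$, and $\chi=1$. The concavity of $\arctan$ gives $\partial_1b\ge R\nu_R^2$. Then Lemma~\ref{LemKey}, \eqref{Energy} and \eqref{Log} yield
\[
N(R)\le C\big(1+N(R)/R\big)+o(1)N_*,
\]
because $\hbar\log\eps\to0$ for $m>2$. If $R_0$ is large, this implies $N_*\le C$. For $1\le R\le R_0$ the weights $\nu_R$ are comparable.

In the second situation problem \eqref{Frozen} is uniquely solvable, and $\tn{\nu_RW}\le C(R^{-1}+\eps^{1/2})$.
\end{proof}

Choose smooth non-decreasing functions $\Theta$ and $\psi$ such that $\Theta=0$ on $[0,1]$, $\Theta=1$ on $[2,\infty)$, $\psi=0$ on $[-1,1/2]$ and $\psi=1$ near $1$. Let $\dot\Theta$ be the derivative of $\Theta$, and set
\[
\theta^+_R(\eta)=R^{-1}\hat\eta_1\psi(\hat\eta_1)\dot\Theta(|\eta|/R),\qquad\theta^-_R(\eta)=\theta^+_R(-\eta).
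\]
We may assume that these functions have smooth square roots. They measure the outgoing and the incoming flux of energy at scale $R$. The next lemma says that both fluxes are almost monotone in the scale.

\begin{lem}\label{LemMono}
For $R\ge1$ and small $\delta>0$,
\[
\limsup_{\eps\to0}\,(\theta_R^\pm Y,Y)\le\int\varphi^2\theta_\delta^\pm(\xi)\,d\fm+C(R^{-1/2}+\delta^{1/2}).
\]
If $d=2$, the opposite inequality also holds, with $\liminf$ and $-C$.
\end{lem}

\begin{proof}
Let $R_1=\delta/\eps$ and $b=\pm\psi(\pm\hat\eta_1)\big(\Theta(|\eta|/R)-\Theta(|\eta|/R_1)\big)$. The derivative of the angular factor in $\eta_1$ is non-negative, so $\partial_1b\ge\theta^\pm_R-\theta^\pm_{R_1}$, with equality if $d=2$. Apply Lemma~\ref{LemKey} with $\chi=R_1\nu_{R_1}$. By Lemma~\ref{LemBesov} we have $\eps\tn{\chi W}^2\le C\delta$, and with \eqref{Log} this gives $\cE\le C(R^{-1/2}+\delta^{1/2})+o(1)$. It remains to note that $\theta^\pm_{R_1}(\hbar D_s)=\eps\,\theta^\pm_\delta(hD_s)$.
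\end{proof}

\section{Outgoing and incoming waves}\label{SecWaves}

We now compute the flux at the smallest scale, where it is produced by $V$.

\begin{lem}\label{LemFlux}
In each adapted chart $U$ there are non-negative measures $\Phi^\pm$ on $\Sigma\cap U$ such that $\Phi^++\Phi^-\ge\frac12\ff_V$ and
\[
\int\varphi^2d\Phi^\pm\le\liminf_{\delta\to0}\int\varphi^2\theta^\pm_\delta\,d\fm\qquad\text{for all real }\varphi\in C_0^\infty(U).
\]
If $d=m=2$, the limit exists and equality holds.
\end{lem}

\begin{proof}
By Lemma~\ref{LemMono}, it suffices to bound $(\theta^\pm_RY,Y)$ from below as first $\eps\to0$ and then $R\to\infty$.

\emph{Case $m=2$.} By Lemma~\ref{LemBesov}, $w$ converges weakly in $H^{-1}_{\rm loc}(U;H^1(-1,1))$. Its limit satisfies
\begin{equation}\label{W0}
w_0''+\lambda_0qw_0=0,\qquad w_0'|_{n=\pm1}=g_\pm .
\end{equation}
Hence $w_0$ is the sum of a smooth function and $\phi_0y$, where $(\mu-\lambda_0)\phi_0=\Psi_V$. Therefore there are distributions $c^\pm$ on $\Sigma\cap U$ such that
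\begin{equation}\label{Cpm}
\phi_0=\frac{\Psi_V}{\mu-\lambda_0\pm i0}+c^\pm\delta(s_1),\qquad c^+=c^-+2\pi i\,\Psi_V|_\Sigma .
\end{equation}
Let $Y_0=\varphi\sqrt q\,w_0$. The Fourier transforms of $Y$ converge locally uniformly, so $(\theta_R^\pm Y,Y)\to(\theta_R^\pm Y_0,Y_0)$.

The function $\mu-\lambda_0$ is a negative multiple of $s_1$. So the Fourier transform of the first term in \eqref{Cpm}, after localization, tends to zero as $\eta_1\to\pm\infty$. Thus $\widehat Y_0$ tends to the Fourier transform of $\varphi\sqrt q\,yc^\pm$ in $(s_2,\dots,s_{d-1})$. Also $\int\theta_R^\pm\,d\eta_1\to1$. By Fatou's lemma,
\[
\liminf_{R\to\infty}\,(\theta_R^\pm Y_0,Y_0)\ge\frac1{2\pi}\|\varphi c^\pm\|^2,
\]
and for $d=2$ the limit exists and equals the right-hand side. The left-hand side is finite by Lemma~\ref{LemBesov}, so $c^\pm$ are locally in $L_2$. We put $\Phi^\pm=(2\pi)^{-1}|c^\pm|^2ds_2\cdots ds_{d-1}$. The bound for $\Phi^++\Phi^-$ follows from \eqref{Cpm} and the inequality $|c^+|^2+|c^-|^2\ge\frac12|c^+-c^-|^2$.

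\emph{Case $m>2$.} Fix one of the faces $n=\pm1$ and call it the source. We solve successively the eikonal equations
\[
(S_j')^2+\eps^2P_2(\eps n;s,d_sS_j)=\lambda q,\qquad j=1,2,\dots,
\]
where $P_2$ is the principal symbol of $P$. The phase $S_1$ vanishes on the source and increases away from it. The phase $S_{j+1}$ equals $S_j$ on the face where $S_j$ arrives and increases away from that face. Put $S_{-j}=-S_j$. In the list $\dots,S_{-2},S_{-1},S_1,S_2,\dots$, any two neighbours agree on one face and have opposite derivatives in $n$ there.

For fixed $j$ and small $\eps$ the phase $S_j$ exists, and it converges in $C^\infty$ to a limit $S_j^0$. Put $k=\sqrt{\lambda_0q}$. Then $\partial_nS_j^0=\iota_jk$ with $\iota_j=\pm1$, and, uniformly in $j$,
\begin{equation}\label{Lattice}
d_sS_j^0=j\sqrt{\lambda_0}\,dL+O(1)=\frac{jL}{2\sqrt{\lambda_0}}\,ds_1+O(1).
\end{equation}
By Lemma~\ref{LemBesov} with $R=1$, the products of $W$ and $\hbar W'$ with $e^{iS_j/\hbar}\sa$ are bounded when $\sa$ ranges over a bounded set of smooth amplitudes. Hence $k^{1/2}e^{-iS_j/\hbar}w$ converges in distributions to a function $c_j$, which is square integrable locally in $s$.

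Let $\sa(s)$ be bounded in $C_0^\infty(U)$, and put $Z_j=k^{-1/2}\sa\,e^{iS_j/\hbar}$. By the eikonal equation, $e^{-iS_j/\hbar}(\hbar^2\partial_n^2+K)Z_j=o(\hbar)$ in $C^\infty$. Together with \eqref{Local}, this shows that the Wronskian
\[
\cW_j(n)=(\hbar W',Z_j)-(W,\hbar Z_j')
\]
has total variation $o(1)$. Its mean is bounded, so $\cW_j$ is uniformly bounded. For fixed $\sa$, an integration by parts in $n$ shows that $\cW_j\to2i\iota_j(\varphi c_j,\sa)$ in distributions. Therefore $c_j$ does not depend on $n$, and the convergence is uniform.

Consider neighbours $S_j$, $S_l$ on their common face. There $\cW_j-\cW_l=-2(W,iS_j'Z_j)$. So the products $(W_\pm,e^{iS_j/\hbar}\sa)$ on the face are bounded too. On the face, either $S_j=0$ or $d_sS_j\ne0$ in $U$. Hence $h\Lambda_\pm Z_j$ equals $\eps e^{iS_j/\hbar}$ times a bounded amplitude. The boundary condition in \eqref{Local} now gives
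\[
\cW_j+\cW_l=2(\hbar W'_\pm,Z_j)+O(\hbar)=2(G_\pm,Z_j)+o(1).
\]
The last product tends to zero unless $\{j,l\}=\{1,-1\}$. Consequently
\[
c_1=c_2=\cdots,\qquad c_{-1}=c_{-2}=\cdots,\qquad|c_1-c_{-1}|=k_\pm^{-1/2}|g_\pm|,
\]
where the sign is that of the source.

The exponentials $e^{iS_j/\hbar}$ that belong to the two sources are pairwise asymptotically orthogonal, since the differences of their phases have no critical points over $U$. Bessel's inequality for $(\theta_R^\pm)^{1/2}Y$ gives
\[
\liminf_{\eps\to0}\,(\theta^\pm_RY,Y)\ge\sum_{\rm sources}\ \sum_j\iint\theta^\pm_R(d_sS_j^0)\,\frac qk\,\varphi^2|c_j|^2\,ds\,dn .
\]
By \eqref{Lattice}, the Riemann sums $\sum_{\pm j>0}\theta_R^\pm(d_sS^0_j)$ tend to $2\sqrt{\lambda_0}/L$ as $R\to\infty$. Also $\int qk^{-1}dn=L/\sqrt{\lambda_0}$. So we may take $\Phi^\pm=2\sum_{\rm sources}|c_{\pm1}|^2ds$, and then $\Phi^++\Phi^-\ge\sum_\pm k_\pm^{-1}|g_\pm|^2ds=\frac12\ff_V$.
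\end{proof}

\section{Non-existence of global eigenvibrations}\label{SecMain}

\begin{lem}\label{LemTube}
Let $\Sigma_1\subset\Sigma\cap U$ be compact, and suppose that $\tau>t_1$ on $\Sigma_1$. Then, for every admissible sequence,
\[
\fm\big\{\gamma_s^\pm(t)\colon s\in\Sigma_1,\ 0<t\le t_1\big\}\ge\Phi^\pm(\Sigma_1)\int_0^{t_1}e^{\mp2\beta t}\,dt .
\]
\end{lem}

\begin{proof}
The reflection $\xi\mapsto-\xi$ interchanges the two statements and changes the sign of $\beta$, so we treat the upper sign. Fix a small $t_0>0$ and an open neighbourhood $\mathcal O\Subset\cC$ of $\{\gamma_s(t)\colon s\in\Sigma_1,\ t_0\le t\le t_1\}$. Let $c$ be the restriction of $\varphi^2\theta_\delta^+$ to $\cC$, where $0\le\varphi\le1$ and $\varphi=1$ on $\Sigma_1$. Take $\supp\varphi$ close to $\Sigma_1$ and $\delta$ small. By Lemma~\ref{LemRays}, the trajectories from $\supp c$ exist up to time $t_1$ and lie in $\mathcal O$ for $t_0\le t\le t_1$. By Lemma~\ref{LemTransport},
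\begin{equation}\label{Kac}
\int c\,d\fm\int_{t_0}^{t_1}e^{-2\beta t}dt=\int_{\mathcal O}\int_{t_0}^{t_1}c(e^{-tX}x)\,dt\,d\fm(x),
\end{equation}
where the integrand is zero if $e^{-tX}x$ is not defined.

Since $\mathcal O\cap\supp c=\emptyset$, a trajectory cannot return to $\supp c$ after a time in $[t_0,t_1]$. Up to time $t_0$ it satisfies $\dot\xi_1\ge1/2$. So the inner integral in \eqref{Kac} extends over an interval of length $O(\delta)$. On this interval $\xi_1>0$, and \eqref{Motion} gives $c\le\frac d{dt}\Theta(|\xi|/\delta)+C$. Hence the right-hand side of \eqref{Kac} is at most $(1+C\delta)\fm(\mathcal O)$. We let $\delta\to0$ and use Lemma~\ref{LemFlux}. Then we shrink $\mathcal O$ and let $t_0\to0$.
\end{proof}

\begin{thm}\label{ThmMain}
Let $d\ge2$, $m\ge2$ and $q\in\cQ$. Suppose that, along a sequence $\eps\to0$, the real numbers $\lambda^\eps$ tend to $\lambda_0>0$ and
\[
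\|u_\eps\|_\eps=1,\qquad\|(T_\eps-\lambda^\eps)u_\eps\|_\eps=o(\eps^{m/2}),\qquad u_\eps\to V\ \text{ in }L_2(\Omega).
\]
Then $V\in\ker(A-\lambda_0)$ and
\[
\|V\|_\rho^2+\frac14\int_\Sigma\tau\,d\ff_V\le1 .
\]
In particular, this holds for every global eigenvibration.
\end{thm}

\begin{proof}
The sequence is admissible with $\beta=0$. Divide $\Sigma$ into countably many Borel sets, each contained in an adapted chart, and define $\Phi^\pm$ on each set by means of its chart. Rays from different points are disjoint. We may therefore add the inequalities of Lemma~\ref{LemTube} over disjoint compact sets, which gives $\int\tau\,d\Phi^\pm\le\fm(\cC)$. Hence $\frac12\int\tau\,d\ff_V\le2\fm(\cC)$, and \eqref{Mass} completes the proof.
\end{proof}

\begin{rem}
Let $m>2$ and let $L$ be non-constant. By unique continuation $\ff_V\ne0$ for $V\ne0$. So in every dimension, including $d=2$, a global eigenvibration leaves a positive share of its energy in the inclusion.
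\end{rem}

\begin{thm}\label{ThmGeneric}
Let $d\ge3$. For generic $q$ the following holds.

\textit{(i)} If $m>2$, there are no global eigenvibrations. Equivalently, for every $M>0$,
\[
\sup\Big\{\int_{\Omega\setminus\omega_\eps}\rho|u|^2dx\colon\ T_\eps u=\lambda u,\ \|u\|_\eps=1,\ \lambda\le M\Big\}\to0\quad\text{as }\eps\to0 .
\]

\textit{(ii)} If $m=2$, there are no global eigenvibrations at points of $\cB$, and $\cB$ contains all but finitely many eigenvalues of $A$.
\end{thm}

\begin{proof}
If $\lambda^\eps\to0$, then $\nabla u_\eps\to0$ and $V=0$. So only $\lambda_0\in\sigma(A)$ can occur. This set is countable and does not depend on $q$. Hence a generic $q$ belongs to $\cQ_0$ and satisfies the conclusions of Propositions~\ref{PropNoReturn} and~\ref{PropCoupling} for all such $\lambda_0$. By Theorem~\ref{ThmMain}, $\ff_V(\Sigma_0)=0$. If $m>2$, then $g_+$ and $g_-$ vanish on a non-empty open part of $\Gamma$, and $V=0$ in $\Omega_\pm$ by unique continuation. If $m=2$ and $\lambda_0\in\cB$, then $V=0$ by Proposition~\ref{PropCoupling}. Finally, $\cB$ contains a half-line.
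\end{proof}

\section{Global vibrations in the case $m=2$}\label{SecCritical}

In this section $m=2$ and $\lambda_0\in\sigma(A)$ is regular. Then the charts in Lemma~\ref{LemBesov} cover $\Gamma$. For every admissible sequence the limit $w_0$ therefore exists on all of $\Gamma$. Moreover $\fm\{|\xi|_s\le\delta\}=O(\delta)$, so $\fm$ is carried by $\cC$.

\subsection{The effective operator}
For $\im\lambda>0$ and $g=(g_-,g_+)$, put $\mathcal M_\lambda(s)g=(-v(-1),v(1))$, where $v''+\lambda qv=0$ and $v'(\pm1)=g_\pm$. Let $g$ and $\tilde g$ correspond to $V,\tilde V\in\cV$. Near $\Sigma$, the function $\mathcal M_\lambda g\cdot\overline{\tilde g}$ differs from $\Psi_V\overline{\Psi}_{\tilde V}/(\mu-\lambda)$ by a smooth function. So we can define an operator $\sR$ on $\cV$ by
\begin{equation}\label{OpR}
(\sR V,\tilde V)_\rho=\int_\Gamma(g-\mathcal M_{\lambda_0+i0}\,g)\cdot\overline{\tilde g}\;ds .
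\end{equation}
It is dissipative: $\im(\sR V,V)_\rho=-\frac12\ff_V(\Sigma)$.

Let $E\colon\cV\to L_2(\rho_\eps,\Omega)$ be multiplication by the indicator of $\Omega\setminus\omega_\eps$, and put
\[
\mathsf G_\eps(z)=\eps E^*(T_\eps-\lambda_0-\eps z)^{-1}E,\qquad\im z>0 .
\]
This is the Stieltjes transform of the spectral measure of $(T_\eps-\lambda_0)/\eps$ compressed to $\cV$.

For $V_0\in\cV$, the sequence $u_\eps=\eps(T_\eps-\lambda_0-\eps z)^{-1}EV_0$ is admissible with $\beta=\im z$, and its limit is $V=\lim\mathsf G_\eps(z)V_0$. Green's formula gives
\[
\sum_\pm\pm\int_{r=\pm\eps}\big(\partial_ru_\eps\,\overline{\tilde V}-u_\eps\,\partial_r\overline{\tilde V}\big)=\eps\int_{\Omega\setminus\omega_\eps}\rho\,(zu_\eps+V_0)\overline{\tilde V}\,dx .
\]
On $r=\pm\eps$ we have $\eps^{-1}\tilde V\to\pm\tilde g_\pm$ in $C^\infty$, while $\partial_ru_\eps\to g_\pm$ and $\eps^{-1}u_\eps\to w_0|_{n=\pm1}$ in distributions. We divide by $\eps$ and use \eqref{W0} and \eqref{Cpm} to obtain
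\begin{equation}\label{Effective}
((\sR-z)V,\tilde V)_\rho-\int_\Sigma c^-\,\overline\Psi_{\tilde V}\,\frac{d\Sigma}{|\nabla\mu|}=(V_0,\tilde V)_\rho .
\end{equation}
Here and below $c^\pm$ are regarded as functions, namely as the coefficients of $\delta(\mu-\lambda_0)$. Thus $\Phi^\pm=(2\pi)^{-1}|c^\pm|^2d\Sigma/|\nabla\mu|$.

\subsection{Decay of standing waves}
The function $U_\eps(t)=e^{-it\sqrt{T_\eps}}EV_0$ solves the wave equation $\rho_\eps\partial_t^2U=\Delta U-aU$.

\begin{thm}\label{ThmDecay}
Suppose that $\lambda_0\in\sigma(A)$ is regular and that $\tau=\infty$ almost everywhere on $\Sigma$, which may be empty. Then $\mathsf G_\eps(z)\to(\sR-z)^{-1}$ as $\eps\to0$, and for all $V_0\in\cV$ and $t\ge0$
\begin{equation}\label{Decay}
e^{it\sqrt{\lambda_0}/\eps}\,U_\eps(t/\eps)\to\exp\Big(-\frac{it\,\sR}{2\sqrt{\lambda_0}}\Big)V_0\quad\text{in }L_2(\Omega).
\end{equation}
If $d\ge3$ and $q$ is generic, the hypotheses hold for every $\lambda_0\in\sigma(A)$. The limit in \eqref{Decay} then decays exponentially if $\lambda_0\in\cB$, and has constant norm in $L_2(\rho,\Omega)$ otherwise.
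\end{thm}

\begin{proof}
Letting $t_1\to\infty$ in Lemma~\ref{LemTube}, we find $\Phi^-=0$. So $c^-=0$, and \eqref{Effective} gives $V=(\sR-z)^{-1}V_0$ for every convergent subsequence. Since $-z(\sR-z)^{-1}\to1$ at infinity, the compressed spectral measures are tight and converge weakly. For $t\ge0$ the Fourier transform of their limit is $e^{-it\sR}$. Also $(\sqrt{\lambda_0+\eps x}-\sqrt{\lambda_0})/\eps\to x/(2\sqrt{\lambda_0})$ locally uniformly. This proves \eqref{Decay} with $E^*$ applied to the left-hand side.

By tightness, $U_\eps$ differs by $o(1)$ from its spectral projection to the interval $|\lambda-\lambda_0|\le\eps^{1/2}$. These projections are bounded in $H_0^1(\Omega)$, and all their limits in $L_2(\Omega)$ lie in $\cV$. This gives \eqref{Decay}. The last assertions follow from Propositions~\ref{PropNoReturn} and~\ref{PropCoupling} and the formula for $\im\sR$.
\end{proof}

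\begin{rem}
Suppose in addition that $\lambda_0$ is simple, $\|V_0\|_\rho=1$ and $\ff_{V_0}\neq0$. Then the energy of $V_0$ is spread over the eigenvalues of \eqref{Problem} according to a Cauchy distribution of half-width
\[
\pi\eps\int_\Sigma|\Psi_{V_0}|^2\,\frac{d\Sigma}{|\nabla\mu|}.
\]
\end{rem}

\subsection{Plane membranes}
Let $d=2$. Then $\Sigma$ is finite. A ray moves along $\Gamma$ in one direction, with speed bounded below, and it cannot pass over its starting point. So the ray from $s$ ends after a finite time at a point $s^*\in\Sigma$, and $s^{**}=s$. Given real phases $\vartheta_s$, $s\in\Sigma$, define $\mathsf B\colon\cV\to\mathbb C^\Sigma$ and $\mathsf U(z)\colon\mathbb C^\Sigma\to\mathbb C^\Sigma$ by
\[
(\mathsf BV)(s)=|\nabla\mu(s)|^{-1/2}\Psi_V(s),\qquad(\mathsf U(z)c)(s^*)=e^{i\vartheta_s+i\tau(s)z}c(s).
\]

\begin{thm}\label{ThmPlane}
Let $d=2$ and let $\lambda_0\in\sigma(A)$ be regular. Every sequence $\eps\to0$ has a subsequence along which, for some phases $\vartheta_s$,
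\begin{equation}\label{Echo}
\mathsf G_\eps(z)\to\Big(\re\sR-i\pi\,\mathsf B^*\frac{1+\mathsf U(z)}{1-\mathsf U(z)}\,\mathsf B-z\Big)^{-1},\qquad\im z>0 .
\end{equation}
The limit spectral measure is discrete, and \eqref{Decay} holds for $0\le t<2\sqrt{\lambda_0}\min\tau$. Moreover, there exists a global eigenvibration at $\lambda_0$.
\end{thm}

\begin{proof}
The bounds of Lemma~\ref{LemBesov} are locally uniform in $(z,V_0)$. By Montel's theorem, we can choose one subsequence along which $V$ and $c^\pm$ exist for all $(z,V_0)$ and are holomorphic.

By Lemma~\ref{LemTransport}, the measure $\fm$ on the ray $\gamma_s$ is a constant multiple of $e^{-2t\im z}dt$. The equality in Lemma~\ref{LemFlux}, applied at both ends of the ray, gives $\Phi^-\{s^*\}=e^{-2\tau(s)\im z}\Phi^+\{s\}$. Holomorphic functions with equal moduli differ by a constant phase. Hence the vectors $\mathsf c^\pm=|\nabla\mu|^{-1/2}c^\pm$ satisfy $\mathsf c^-=\mathsf U(z)\mathsf c^+$. By \eqref{Cpm} and \eqref{Effective},
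\[
\mathsf c^+=\mathsf c^-+2\pi i\,\mathsf BV,\qquad(\sR-z)V-\mathsf B^*\mathsf c^-=V_0 .
\]
Since $\im\sR=-\pi\mathsf B^*\mathsf B$, eliminating $\mathsf c^\pm$ gives \eqref{Echo}.

The limit function is meromorphic in $\mathbb C$, is Hermitian on the real axis, and behaves like $-1/z$ as $z\to i\infty$. So the limit measure is discrete and has full mass. For large $\im z$ the function differs from $(\sR-z)^{-1}$ by $O(|z|^{-2}e^{-\im z\min\tau})$. By the Paley--Wiener theorem, the Fourier transform of the measure equals $e^{-it\sR}$ for $0\le t<\min\tau$. This gives \eqref{Decay} as before.

We claim that an interval of length $o(\eps)$ tending to $\lambda_0$ eventually contains at most $\dim\cV+N$ eigenvalues, where $N$ is the number of components of $\cC$. On each component choose a point $(s_0,\xi_0)$ and a symbol $c$ supported near it, with $c(s_0,\xi_0)=1$. For an admissible sequence with $\beta=0$, put
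\[
\phi=\eps^{1/2}\int\Op(c\,qy)\,w\,dn,\qquad y=y(s,|\xi|_s,n).
\]
Its semiclassical measure is $c^2\fm$. Near $(s_0,\xi_0)$ the curve $p=\lambda$ is a graph $\xi=\xi_\lambda(s)$. Apply $\Op(c_1y)$ to \eqref{Layer}, where $c_1=c\,(\xi-\xi_\lambda)/(p-\lambda)$, and integrate by parts in $n$. We get $(hD_s-\xi_\lambda(s))\phi=O(h)$ in $L_2$. Hence $|\phi|$ is bounded in $H^1$, and $|\phi|^2$ converges uniformly to the density of $c^2\fm$. On the component, $\fm$ is a multiple of $dt$. So the condition $\phi(s_0)=0$ forces $\fm=0$ there.

If the claim failed, a normalized combination of the eigenfunctions would satisfy these $N$ linear conditions together with $E^*u_\eps=0$. It would be admissible, with $V=0$ and $\fm=0$, contrary to \eqref{Mass}.

Finally, let $x$ be an atom of the limit measure. For some $V_0$, an interval of length $o(\eps)$ around $\lambda_0+\eps x$ carries a fixed share of the norm of $EV_0$. By the claim, so does a single eigenfunction. Its limit is a global eigenvibration.
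\end{proof}

\subsection{Eigenvalues outside the bands}
Here we compare the speeds at which eigenvalues move with $\eps$, an idea used by Hassell \cite{Hassell}.

\begin{prop}\label{PropGap}
For all $d\ge2$ and $q\in\cQ$, there is a global eigenvibration at each $\lambda_0\in\sigma(A)\setminus\cB$.
\end{prop}

\begin{proof}
We use expansions of the same form as in \cite[Sec.~6]{Gol}. Given $V\in\cV$ and $x\in\mathbb C$, take $V+\sum_{j\ge1}\eps^jv_j$ outside $\omega_\eps$ and $\sum_{j\ge1}\eps^jw_j(s,n)$ inside, with the spectral parameter $\lambda_0+\eps x$. Each $w_j$ solves a Neumann problem for $\partial_n^2+\lambda_0q$, which is uniquely solvable because $\lambda_0\notin\cB$. Each $v_j\perp\cV$ solves a Dirichlet problem in $\Omega\setminus\Gamma$, once a suitable element of $\cV$ is added to the right-hand side. We truncate the series at a high order and remove the small jumps on $\partial\omega_\eps$. This gives $u_\eps=EV+o(1)$ with
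\[
(T_\eps-\lambda_0-\eps x)u_\eps=\eps E\,\mathsf D(\eps,x)V+O(\eps^{d+2}),
\]
where $\mathsf D$ is a matrix polynomial and $\mathsf D(0,x)=\sR-x$. Let $x(\eps)$ be a bounded Puiseux root of $\det\mathsf D=0$. The function $\hat\lambda(\eps)=\lambda_0+\eps\re x(\eps)$ has a bounded derivative and lies within $O(\eps^{d+2})$ of $\sigma(T_\eps)$ for every small $\eps$.

The eigenvalues $\lambda_j(\eps)$ are locally Lipschitz. By Hadamard's formula, $d\lambda_j/d\eps=-\lambda_j\,\partial_\eps\int\rho_\eps|u|^2dx$ almost everywhere, where $u$ is a normalized eigenfunction that is held fixed in the differentiation. If $\lambda_j\to\lambda_0$, the description of the measure in the proof of Lemma~\ref{LemTransport} gives
\[
\eps\frac{d\lambda_j}{d\eps}=\eps\lambda_j\iint q\big(|w|^2-n\,\partial_n|w|^2\big)\,ds\,dn+o(1)\to\int_\cC|\xi|_s\,\partial_\varkappa\mu\;d\fm .
\]
We have used the identity $\mu\int q(y^2-2nyy')\,dn=\varkappa\,\partial_\varkappa\mu$, which follows from \eqref{SL} and \eqref{HF}. Since $\lambda_0\notin\cB$, the set $\cC$ is compact and the last integrand has a positive lower bound.

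Suppose that there is no global eigenvibration at $\lambda_0$. Then always $\fm(\cC)=1$. So $d\lambda_j/d\eps\ge c/\eps$ whenever $|\lambda_j-\hat\lambda|\le\eps$ and $\eps$ is small. For each $j$, the set of $\eps\in[\eps_0,2\eps_0]$ with $|\lambda_j-\hat\lambda|\le C\eps_0^{d+2}$ therefore has measure $O(\eps_0^{d+2})$. Since $\rho_\eps\le C\eps^{-2}$, only $O(\eps_0^{-d})$ indices $j$ can occur. These sets cannot cover $[\eps_0,2\eps_0]$ for small $\eps_0$, which is a contradiction.
\end{proof}

Theorems~\ref{ThmGeneric} and~\ref{ThmPlane} and Proposition~\ref{PropGap} together give the following classification.

\begin{thm}\label{ThmClass}
Let $q$ be generic and let $\lambda_0$ be an eigenvalue of $A$.

\textit{(i)} If $d=2$ and $m=2$, there is a global eigenvibration at $\lambda_0$.

\textit{(ii)} If $d\ge3$ and $m=2$, there is a global eigenvibration at $\lambda_0$ if and only if $\lambda_0\notin\cB$. This happens for at most finitely many eigenvalues.

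\textit{(iii)} If $d\ge3$ and $m>2$, there is no global eigenvibration at $\lambda_0$.
\end{thm}

\end{document}
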